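\documentclass[reqno]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ah}{\overline{\mathbf{a}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lb}{\overline{\mathbb{L}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\data}{\mathrm{data}}

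\title[Exponentially accurate expansion of the spectrum]{Exponentially accurate expansion of the spectrum for periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a divergence-form operator with measurable $\e$-periodic coefficients and an analytic confining potential. We show that the expansions of its eigenvalues and eigenfunctions, truncated at an order proportional to $1/\e$, have an error of size $e^{-c/\e}$, and that this rate is sharp. The best previous bound, due to Armstrong and Venkatraman, was $\e^{c\log|\log\e|}$. Our estimates also reach higher in the spectrum, and they cover multiple eigenvalues however these split.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal overview}
This paper concerns the spectrum, for small $\e>0$, of the operator
\[
\cL_\e:=-\nabla\cdot\ba\bigl(\tfrac{\cdot}{\e}\bigr)\nabla+W\quad\text{on }L^2(\R^d).
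\]
Here $\ba$ is periodic, symmetric and uniformly elliptic, and $W$ is analytic and grows quadratically. Replacing $\ba$ by its homogenized matrix $\ah$ gives the operator $\cL_0:=-\nabla\cdot\ah\nabla+W$. For $\e\geq0$ we list the eigenvalues of $\cL_\e$, with multiplicity, as $\la_{\e,1}\leq\la_{\e,2}\leq\cdots$. It is classical that $\la_{\e,j}\to\la_{0,j}$. We ask how accurately a power series in $\e$ can describe $\la_{\e,j}$, and for which $j$.

\smallskip

For the Dirichlet problem in a bounded domain, Kenig, Lin and Shen~\cite{KLS} proved the bound $|\la_{\e,j}-\la_{0,j}|\leq C\e\la_{0,j}^{3/2}$. In that setting boundary layers enter already at order $\e$; see~\cite{MV,Prange,Zhuge}. Armstrong and Venkatraman~\cite{AV} studied $\cL_\e$, which has no boundary layers, and theirs is the closest earlier work. Let $\la$ be a simple eigenvalue of $\cL_0$, at distance $\gamma$ from the rest of the spectrum. Their Theorem~1.3 expands the corresponding eigenvalue and eigenfunction of $\cL_\e$ with an error of
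\begin{equation}\label{e.AV}
C\gamma\,t^{c\log|\log t|},\qquad\text{provided that}\quad t:=\frac{\e\la^{3/2}}{\gamma}\leq c.
\end{equation}
The double logarithm appears because their bound on the $p$th coefficient is doubly exponential in $p$. They treat a multiple eigenvalue when it splits completely at order $\e^2$, and leave the general case open.

\smallskip

We replace~\eqref{e.AV} by an error of
\begin{equation}\label{e.new}
C\gamma\,e^{-c/\e},\qquad\text{provided that}\quad\frac{\e\la}{\sqrt\gamma}\leq c.
\end{equation}
One always has $\gamma\leq C\la$, so this condition on $\e$ is weaker than the previous one. When the gaps are of order one, it allows energies up to $c\e^{-1}$ rather than $c\e^{-2/3}$. We also remove the splitting assumption, and we prove that $|\la_{\e,j}-\la_{0,j}|\leq C\e^2\la_{0,j}^2$ for all $j$, with no gap condition. Finally, we show by example that both the rate $e^{-c/\e}$ and the bound $C\e^2\la_{0,j}^2$ are sharp.

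\smallskip

Exponentially small errors are known in related problems. Kamotski, Matthies and Smyshlyaev~\cite{KMS} obtained them by optimal truncation for the equation $-\nabla\cdot\ba(\frac\cdot\e)\nabla u=f$ with $f$ of Gevrey class, and proved their optimality in a one-dimensional example. Nenciu~\cite{Nenciu} proved exponential estimates in adiabatic theory. Slowly perturbed periodic operators are also studied by means of effective Hamiltonians, which can be constructed to every algebraic order~\cite{GMS,PST}. Recent works in that direction concern low-order quasimodes~\cite{Meng} and wave packets to any fixed order~\cite{BCMQ}. To our knowledge, none of these results yields~\eqref{e.new}.

\smallskip

Our proof does not estimate the recursion satisfied by the coefficients. We instead truncate the two-scale problem to positions and frequencies of size at most $M$. This moves the low-lying eigenvalues by $O(e^{-cM})$, and the truncated problem is \emph{holomorphic} in $\e$ on a disc of radius $c/M$. Comparing the truncations at levels $M$ and $2M$ and summing over dyadic $M$ produces the expansion together with its remainder.

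Several ingredients are borrowed. The frequency truncation, and analyticity in the quasimomentum, come from the Bloch wave approach to homogenization~\cite{CV,BS}. Differences with step equal to the period are used to obtain analyticity-type estimates in~\cite{AKS}. The principle that exponentially close holomorphic functions produce a Gevrey series is familiar from the Ramis--Sibuya theorem~\cite{Balser}.

\subsection{Statements of the main results}
Let $d\geq1$. We assume that $\ba$ is a measurable, $\Z^d$-periodic field of real symmetric matrices with $I\leq\ba\leq\theta I$. We assume that $W\in C^\infty(\R^d;\R)$ satisfies
\begin{equation}\label{e.W}
\Lambda_-|x|^2\leq W(x)\leq\Lambda_+|x|^2,\qquad|\partial^\alpha W(x)|\leq|\alpha|!\,\Lambda^{|\alpha|}\quad\text{for }|\alpha|\geq2,
\end{equation}
with $\Lambda_->0$. The second condition is implied by the one imposed in~\cite{AV}, namely
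\begin{equation}\label{e.WAV}
|\nabla^kW(x)|\leq k!\,\Lambda^k(1+|x|^2)^{(2-k)/2}\quad\text{for all }k\geq0.
\end{equation}
Unless we say otherwise, $C$ and $c$ are positive constants depending only on
\[
\data:=(d,\theta,\Lambda,\Lambda_-,\Lambda_+).
\]

The first theorem applies to the whole spectrum. It should be compared with the bound $C\e^2\la^3/\gamma$, valid for $t\leq c$, of~\cite[Theorems~1.1 and~1.4]{AV}.

\begin{theorem}\label{t.second}
For every $\e>0$ and $k\geq1$, we have $|\la_{\e,k}-\la_{0,k}|\leq C\e^2\la_{0,k}^2$.
\end{theorem}

For the higher-order results, let $\la=\la_{0,j}=\dots=\la_{0,j+N-1}$ be an eigenvalue of $\cL_0$ of multiplicity exactly $N$, and set
\[
\gamma:=\min\{|\la_{0,k}-\la|:\la_{0,k}\neq\la\},\qquad\kappa:=\frac{\la}{\sqrt\gamma}.
\]
The profiles in our expansions are real and belong to $\cV^\infty:=\bigcap_sH^s(\R^d;H^1(\TT^d))$. Since each omitted term oscillates on the scale $\e$, we measure remainders in the norm
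\[
\|u\|_\e:=\|u\|_{L^2(\R^d)}+\e\|\nabla u\|_{L^2(\R^d)}.
\]

\begin{theorem}\label{t.simple}
Suppose that $\la$ is simple, with real normalized eigenfunction $\phi$. There exist numbers $\{\mu_p\}_{p\geq2}$ and functions $\{v_p\}_{p\geq0}\subseteq\cV^\infty$, with
\[
|\mu_p|\leq\gamma\bigl(C(\kappa+p)\bigr)^p\quad\text{and}\quad v_0=\phi,
\]
such that the following holds for $0<\e\leq c/\kappa$. The eigenvalue $\la_{\e,j}$ is simple. If $\psi_\e$ is its normalized eigenfunction with $\int\psi_\e\phi>0$, then, for every $P\in\N_0$,
\begin{equation}\label{e.simple}
\frac1\gamma\Bigl|\la_{\e,j}-\la-\sum_{p=2}^P\e^p\mu_p\Bigr|
+\Bigl\|\psi_\e-\sum_{p=0}^P\e^pv_p\bigl(\cdot,\tfrac\cdot\e\bigr)\Bigr\|_\e
\leq\bigl(C\e(\kappa+P)\bigr)^{P+1}.
\end{equation}
In particular, for $P=\lfloor c/\e\rfloor$,
\begin{equation}\label{e.simple.exp}
\Bigl|\la_{\e,j}-\la-\sum_{p=2}^P\e^p\mu_p\Bigr|
+\Bigl\|\psi_\e-\sum_{p=0}^P\e^pv_p\bigl(\cdot,\tfrac\cdot\e\bigr)\Bigr\|_{H^1(\R^d)}
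\leq C\gamma\,e^{-c/\e}.
\end{equation}
The same is true, with different $v_p$, for the normalization $\int\psi_\e\phi=1$ used in~\cite{AV}.
\end{theorem}

There are two results for multiple eigenvalues. The first expands the whole eigenspace, with constants independent of $j$ and $N$. We identify an $N$-tuple of functions with a linear map on the Euclidean space $\CC^N$, and we use operator norms for such maps and for matrices. Let $\Phi$ be a real orthonormal basis of $\ker(\cL_0-\la)$. Let $\mathcal{E}_\e$ be the span of the eigenfunctions of $\cL_\e$ with eigenvalues $\la_{\e,j},\dots,\la_{\e,j+N-1}$.

\begin{theorem}\label{t.cluster}
There exist real symmetric $N\times N$ matrices $\{A_p\}_{p\geq2}$ and tuples $\{V_p\}_{p\geq0}\subseteq(\cV^\infty)^N$, with $|A_p|\leq\gamma(C(\kappa+p))^p$ and $V_0=\Phi$, such that the following holds for $0<\e\leq c/\kappa$. The space $\mathcal{E}_\e$ has dimension $N$ and has a real orthonormal basis $\Psi_\e$ such that, with $\mathbb{A}_\e:=\Psi_\e^*(\cL_\e-\la)\Psi_\e$ and for every $P\in\N_0$,
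\begin{equation}\label{e.cluster}
\frac1\gamma\Bigl|\mathbb{A}_\e-\sum_{p=2}^P\e^pA_p\Bigr|
+\Bigl\|\Psi_\e-\sum_{p=0}^P\e^pV_p\bigl(\cdot,\tfrac\cdot\e\bigr)\Bigr\|_\e
\leq\bigl(C\e(\kappa+P)\bigr)^{P+1}.
\end{equation}
The coefficients, with $A_0=A_1=0$, form the unique solution of the hierarchy~\eqref{e.hier}--\eqref{e.norm}.
\end{theorem}

By Weyl's inequality, the numbers $\la_{\e,j+r}-\la$ therefore lie within $C\gamma e^{-c/\e}$ of the ordered eigenvalues of $\sum_{2\leq p\leq c/\e}\e^pA_p$. The second result follows the individual branches.

\begin{theorem}\label{t.branch}
There exist constants $C_*,c_*>0$ depending on $(\ba,W,\la)$, numbers $\mu_{p,r}$ and functions $v_{p,r}\in\cV^\infty$ such that the following holds for $0<\e\leq c_*$. The space $\mathcal{E}_\e$ has an orthonormal basis $\{\psi_{\e,r}\}_{r=0}^{N-1}$ such that, for every $r$ and every $P\in\N_0$,
\begin{equation}\label{e.branch}
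\Bigl|\la_{\e,j+r}-\la-\sum_{p=2}^P\e^p\mu_{p,r}\Bigr|
+\Bigl\|\psi_{\e,r}-\sum_{p=0}^P\e^pv_{p,r}\bigl(\cdot,\tfrac\cdot\e\bigr)\Bigr\|_\e
\leq\bigl(C_*\e(P+1)\bigr)^{P+1}.
\end{equation}
Moreover, $\|(\cL_\e-\la_{\e,j+r})\psi_{\e,r}\|_{L^2}\leq C_*e^{-c_*/\e}$. If no other branch has the same sequence $\{\mu_{p,r}\}_{p\geq2}$, then $\psi_{\e,r}$ is an exact eigenfunction for $\la_{\e,j+r}$.
\end{theorem}

Taking $P$ to be a small multiple of $1/\e$ again gives an exponentially small error. We claim no uniformity for $C_*$ and $c_*$, which in our proof depend on the order at which the branches separate.

\smallskip

The last theorem concerns sharpness.

\begin{theorem}\label{t.sharp}
\emph{(i)} Suppose that the first-order correctors of $\ba$ are not all zero. There exist $\tau\in\R^d$, $\beta>0$, a sequence $\e_k\to0$ and a potential $W$, satisfying~\eqref{e.W} and~\eqref{e.WAV} for some constants, with the following property. The lowest eigenvalues $\la_{\e,1}$ and $\la^\tau_{\e,1}$ associated with $(\ba,W)$ and $(\ba(\cdot+\tau),W)$ have the same coefficients $\mu_p$, and
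\[
|\la_{\e_k,1}-\la^\tau_{\e_k,1}|\geq e^{-2\beta/\e_k}\quad\text{for every }k.
\]

\emph{(ii)} For $W=|x|^2$ there exist a field $\ba$ and $c_*>0$ such that, for every sufficiently large eigenvalue $\la$ of $\cL_0$, with first index $j$,
\[
\liminf_{\e\to0}\e^{-2}|\la_{\e,j}-\la|\geq c_*\la^2=c_*\gamma\kappa^2.
\]
\end{theorem}

By (i), no approximation built from $\e$, $\la$ and $\{\mu_p\}$ can improve~\eqref{e.simple.exp} in general, except in the values of the constants. By (ii), Theorem~\ref{t.second} is sharp, and $\kappa$ cannot be replaced by $o(\kappa)$, as $\la\to\infty$, on the right side of~\eqref{e.cluster}.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products, $\langle\cdot\rangle$ for the mean over $y\in\TT^d$, and $B_M$ for the closed ball of radius $M$ about the origin.

\subsection{Correctors and rough eigenvalue bounds}
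The corrector $\chi_i\in H^1(\TT^d)$ is the mean-zero solution of $\nabla\cdot\ba(e_i+\nabla\chi_i)=0$, and $\chi:=(\chi_1,\dots,\chi_d)$. The homogenized matrix is given by $\ah e_i=\langle\ba(e_i+\nabla\chi_i)\rangle$. We have $\|\chi\|_{H^1}\leq C$ and $I\leq\ah\leq\theta I$. Comparison with the harmonic oscillator gives
\begin{equation}\label{e.Weyl}
ck^{1/d}\leq\la_{\e,k}\leq Ck^{1/d}\qquad\text{for all }\e\geq0,\ k\geq1.
\end{equation}
Hence $\la\geq c$ and $\gamma\leq\la_{0,j+N}\leq C\la$. It follows that
\begin{equation}\label{e.kappa}
1+\la_{0,j+N}+\gamma+\gamma^{-1}\leq C\kappa^2.
\end{equation}

\subsection{Two-scale functions}
Let $\cH:=L^2(\R^d\times\TT^d)$ and $\cV:=L^2(\R^d;H^1(\TT^d))$. We identify $L^2(\R^d)$ with the elements of $\cH$ that do not depend on $y$. Set
\[
T_\e v(x):=v\bigl(x,\tfrac x\e\bigr),\qquad\mathcal{D}_\e:=\nabla_x+\e^{-1}\nabla_y.
\]
The function $T_\e v$ is well defined if $v\in H^d(\R^d;L^2(\TT^d))$, since then $\sup_x|v(x,\cdot)|\in L^2(\TT^d)$ by the Sobolev inequality. If $v=\sum_{n\in\Z^d}v_n(x)e^{2\pi in\cdot y}$, then
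\begin{equation}\label{e.FT}
\widehat{T_\e v}(\xi)=\sum_{n}\widehat v_n(\xi-2\pi n/\e).
\end{equation}
The Cauchy--Schwarz inequality with the weights $(1+|\e\xi-2\pi n|^2)^{d}$, together with $\nabla T_\e=T_\e\mathcal{D}_\e$, gives
\begin{equation}\label{e.trace}
\|T_\e v\|_\e\leq C\bigl\|(1-\e^2\Delta_x)^{(d+1)/2}v\bigr\|_{\cV}.
\end{equation}

For $M\geq1$, let $\Pi_M$ be the Fourier projection in $x$ onto $B_M$, and set $\cH_M:=\Pi_M\cH$ and $\cV_M:=\Pi_M\cV$. On these spaces $\nabla_x$ has norm at most $M$.

Suppose that $\e M\leq1$, and let $T$ be the restriction of $T_\e$ to $\cH_M$. The terms in~\eqref{e.FT} then have disjoint supports. Thus $T$ is an isometry into $L^2(\R^d)$, and $Q:=TT^*$ is the Fourier projection onto $\bigcup_n(B_M+2\pi n/\e)$. We also see from~\eqref{e.FT} that $T^*$ maps $H^1(\R^d)$ into $\cV_M$, and that
\begin{equation}\label{e.T}
T^*\nabla=\mathcal{D}_\e T^*,\qquad\|v\|_{\cV}\leq C\|Tv\|_{H^1}\quad\text{for }v\in\cV_M.
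\end{equation}

\subsection{The truncated potential}
By~\eqref{e.W}, $|\nabla W(x)|\leq C|x|$. Summing Taylor series, we find $\sigma(\data)\in(0,1]$ such that $W$ extends holomorphically to $\{x+i\eta:|\eta|<2\sigma\}$, with $|W(x+i\eta)|\leq C(1+|x|^2)$. For $M\geq1$ we define
\[
\omega_M:=\mathbf{1}_{B_{2M}}*\bigl(\pi^{-d/2}e^{-|\cdot|^2}\bigr),\qquad W_M:=\omega_MW+(1-\omega_M)M^2.
\]

\begin{lemma}\label{l.WM}
We have
\begin{gather}
\min\{W,M^2\}\leq W_M\leq C\min\{1+|x|^2,M^2\},\qquad|\nabla^2W_M|\leq C(1+W_M),\label{e.WM1}\\
|W_M-W|\leq Ce^{-cM^2}\quad\text{in }B_M.\label{e.WM2}
\end{gather}
If $0<\e\leq1/M$, then, as operators on $\cH_M$,
\begin{equation}\label{e.alias}
\|T^*W_MT-\Pi_MW_M\|\leq Ce^{-cM}.
\end{equation}
\end{lemma}

\begin{proof}
Gaussian tail bounds give $\omega_M(x)\leq Ce^{-(|x|-2M)_+^2/2}$ and $1-\omega_M(x)\leq Ce^{-(2M-|x|)_+^2/2}$, and~\eqref{e.WM2} follows. Both $\omega_M$ and $1-\omega_M$ are entire, and their moduli at $x+i\eta$ are at most $e^{|\eta|^2}$ times their values at $x$. Therefore
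\[
|W_M(x+i\eta)|\leq C\min\{1+|x|^2,M^2\}\quad\text{for }|\eta|<2\sigma.
\]
The lower bound in~\eqref{e.WM1} holds because $0\leq\omega_M\leq1$. Cauchy's estimate now gives the bound on $\nabla^2W_M$.

For $v,w\in\cH_M$ we have
\[
(W_MTv,Tw)-(W_Mv,w)=\sum_{n\neq m}\int_{\R^d}W_Mv_n\overline{w_m}\,e^{2\pi i(n-m)\cdot x/\e}\,dx.
\]
In each integral, shift $x$ to $x+i\eta$ with $\eta=\sigma(n-m)/|n-m|$. By Plancherel's theorem, this multiplies the norms of $v_n$ and $\overline{w_m}$ by at most $e^{\sigma M}$ each. Since $1/\e\geq M$, the integral is bounded by $CM^2e^{-4\sigma M|n-m|}\|v_n\|\|w_m\|$. Summing with Young's inequality gives~\eqref{e.alias}.
\end{proof}

\subsection{From holomorphic approximations to expansions}

\begin{lemma}\label{l.dyadic}
Let $M_0\geq1$ and $M_n:=2^nM_0$. Let $r_0,c_0,B>0$ and $s\geq0$. For $n\geq0$, let $F_n$ be holomorphic on $\{|z|<r_0/M_n\}$ with values in a fixed Banach space, and suppose that $\|F_n\|\leq B2^{sn}$. Suppose also that, for $n\geq1$,
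\[
\|F_n(\e)-F_{n-1}(\e)\|\leq B2^{sn}e^{-c_0M_n}\quad\text{for }0<\e<r_0/M_n.
\]
Then the $p$th Taylor coefficient of $F_n$ converges, as $n\to\infty$, to a limit $f_p$ satisfying $\|f_p\|\leq CB(C(M_0+p))^p$. If $0<\e\leq r_0/(4M_0)$ and $n(\e)$ is the largest $n$ with $\e M_n\leq r_0/4$, then
\[
\Bigl\|F_{n(\e)}(\e)-\sum_{p=0}^P\e^pf_p\Bigr\|\leq B\bigl(C\e(M_0+P)\bigr)^{P+1}\quad\text{for every }P\in\N_0.
\]
Here $C$ depends only on $(r_0,c_0,s)$.
\end{lemma}

\begin{proof}
Set $H_0:=F_0$, $H_n:=F_n-F_{n-1}$ and $\rho_n:=r_0/(2M_n)$. In a disc slit along a radius, the harmonic measure of the slit is bounded below by an absolute constant on the concentric disc of half the radius. We apply the two-constants theorem~\cite[Section~4.3]{Ransford} to the subharmonic function $\log\|H_n\|$ and use $2^{sn}\leq M_n^s$. This gives $\|H_n\|\leq\beta_n$ on $\{|z|\leq\rho_n\}$, where $\beta_0:=B$ and $\beta_n:=CBe^{-cM_n}$ for $n\geq1$.

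The Taylor coefficients of $H_n$ thus satisfy $\|H_{n,p}\|\leq\beta_n\rho_n^{-p}$. Since $M^pe^{-cM/2}\leq(Cp)^p$,
\[
\Sigma_p:=\sum_{n\geq0}\beta_n\rho_n^{-p}\leq CB\bigl(C(M_0+p)\bigr)^p.
\]
This proves the first claim, with $f_p=\sum_nH_{n,p}$. If $n\leq n(\e)$, then $\e/\rho_n\leq1/2$, so
\[
\Bigl\|H_n(\e)-\sum_{p\leq P}\e^pH_{n,p}\Bigr\|\leq2\beta_n(\e/\rho_n)^{P+1}.
\]
If $n>n(\e)$, then $\e/\rho_n>1/2$, so $\sum_{p\leq P}\e^p\|H_{n,p}\|\leq2\beta_n(2\e/\rho_n)^{P+1}$. The total error is therefore at most $2(2\e)^{P+1}\Sigma_{P+1}$.
\end{proof}

\section{Estimates for Localization and Analyticity}

From now on, $O(e^{-cM})$ denotes a number, vector or operator of norm at most $Ce^{-cM}$.

\subsection{Elliptic estimates}
We first show that eigenfunctions of low energy are hardly affected by the truncations. Let $E_\e(\ell)$ be the span of the eigenfunctions of $\cL_\e$ with eigenvalue at most $\ell$.

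\begin{lemma}\label{l.local}
There exists $\delta(\data)>0$, with $\delta\leq\min\{1,\Lambda_-/16\}$, such that, if $M\geq1$, $0<\e\leq1/M$ and $u\in E_\e(\delta M^2)$, then
\[
\|(W-W_M)u\|+\|u-Qu\|_{H^1}\leq Ce^{-cM}\|u\|.
\]
The same holds for $\e=0$, with $\Pi_M$ in place of $Q$.
\end{lemma}

\begin{proof}
The case $\e=0$ follows by applying the result to the constant field $\ah$ and letting $\e\to0$. By~\eqref{e.Weyl}, $\dim E_\e(\delta M^2)\leq CM^{2d}$. It therefore suffices to consider a single real eigenfunction $u$, with $\|u\|=1$ and eigenvalue $\mu\leq\delta M^2$.

\smallskip

\emph{Step 1: Decay in space.} We use Agmon's argument. For bounded Lipschitz $\varphi$, testing the equation with $e^{2\varphi}u$ gives
\[
\int_{\R^d}\bigl(W-\mu-\theta|\nabla\varphi|^2\bigr)e^{2\varphi}u^2\leq0.
\]
Take $\varphi=\alpha\min\{(|x|^2-M^2/4)_+,L\}$ with $8\theta\alpha^2=\Lambda_-$. The first factor in the integrand is at least $\delta M^2$ outside $B_{M/2}$. In $B_{M/2}$ it is at least $-\delta M^2$, and $\varphi=0$ there. Hence $\int_{|x|>M/2}e^{2\varphi}u^2\leq1$. Letting $L\to\infty$, we obtain $\int_{|x|>M}e^{c|x|^2}u^2\leq1$. With Lemma~\ref{l.WM}, this gives $\|(W-W_M)u\|\leq Ce^{-cM^2}$.

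\smallskip

\emph{Step 2: Difference quotients.} Fix a direction $i$ and set $Jw:=w(\cdot+\e e_i)$ and $D=D_i:=(J-1)/\e$. By periodicity, $D$ commutes with $\nabla\cdot\ba(\frac\cdot\e)\nabla$. The discrete Leibniz rule then gives
\begin{equation}\label{e.Leibniz}
\cL_\e D^nu=\mu D^nu-\sum_{k=1}^n\binom nk(D^kW)\,J^kD^{n-k}u.
\end{equation}
Let $X$ be the form domain of $\cL_\e$, with $\|w\|_X^2:=\|w\|_{H^1}^2+\||x|w\|^2$. We have
\[
\|w\|_X\leq C\|\cL_\e w\|_{X^*},\qquad\|Dw\|\leq\|w\|_X,\qquad\|Dw\|_{X^*}\leq\|w\|.
\]
Set $m_0:=1$ and $m_{n+1}:=\|D^nu\|_X$. Then $\|D^nu\|\leq m_n$ for all $n\geq0$, and $m_1\leq C\sqrt\mu$. Since $|DW|\leq C(1+|x|)$, multiplication by $DW$ is bounded from $L^2$ to $X^*$. For $k\geq2$ we have $|D^kW|\leq k!\Lambda^k$. Thus~\eqref{e.Leibniz} yields, for $n\geq1$,
\begin{equation}\label{e.rec}
m_{n+1}\leq C(\mu+n)m_{n-1}+C\sum_{k=2}^n(\Lambda n)^km_{n-k}.
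\end{equation}
Let $R:=M/(2e\sqrt d)$ and $n_*:=\lfloor\delta M\rfloor$. If $\delta$ is small, then $m_1\leq R$. If $1\leq n\leq n_*$ and $m_l\leq R^l$ for all $l\leq n$, then~\eqref{e.rec} gives
\[
m_{n+1}\leq\Bigl(C\delta+C\sum_{k\geq2}(C\delta)^k\Bigr)R^{n+1}\leq R^{n+1},
\]
again for $\delta$ small. By induction, $\|D^{n_*}u\|_{H^1}\leq R^{n_*+1}$.

\smallskip

\emph{Step 3: Decay in frequency.} If $\xi\notin\bigcup_n(B_M+2\pi n/\e)$, then $\operatorname{dist}(\xi_i,2\pi\Z/\e)\geq M/\sqrt d$ for some $i$. The symbol of $D_i$ then has modulus
\[
\frac2\e\Bigl|\sin\frac{\e\xi_i}2\Bigr|\geq\frac{2M}{\pi\sqrt d}\geq eR.
\]
Therefore $\|u-Qu\|_{H^1}\leq\sum_i(eR)^{-n_*}\|D_i^{n_*}u\|_{H^1}\leq dRe^{-n_*}\leq Ce^{-cM}$.
\end{proof}

\subsection{Spectral estimates}
For $z\in\CC\setminus\{0\}$ we define a form on $\cV_M$ by
\[
q_z(v,w):=\iint_{\R^d\times\TT^d}\ba(y)\mathcal{D}_zv\cdot\mathcal{D}_z\overline w+W_M(x)\,v\overline w.
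\]
For $0<\e\leq1/M$, the form $q_\e$ is closed and nonnegative. Let $\LL_{\e,M}$ be the associated self-adjoint operator on $\cH_M$. Its homogenized counterpart is the bounded operator
\[
\Lb_M:=-\nabla\cdot\ah\nabla+\Pi_MW_M\quad\text{on }\Pi_ML^2(\R^d).
\]
We write $\nu_k(\cdot)$ for the $k$th min-max value of an operator.

\begin{proposition}\label{p.compare}
There exists $M_*(\data)\geq1$ such that, for $M\geq M_*$ and $0<\e\leq1/M$,
\begin{align}
\|\LL_{\e,M}T^*u-T^*\cL_\e u\|&\leq Ce^{-cM}\|u\|&&\text{for }u\in E_\e(\delta M^2),\label{e.quasi}\\
|\nu_k(\LL_{\e,M})-\la_{\e,k}|&\leq CM^{-2}&&\text{if }\la_{\e,k}\leq\delta M^2.\label{e.count}
\end{align}
Both statements hold for $\e=0$, with $\Lb_M$ and $\Pi_M$ in place of $\LL_{\e,M}$ and $T^*$. Moreover, $c\leq\Lb_M\leq CM^2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $u\in E_\e(\delta M^2)$ and $w\in\cV_M$. By~\eqref{e.T},
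\[
q_\e(T^*u,w)=\bigl(\ba(\tfrac\cdot\e)\nabla u,\nabla Tw\bigr)+(W_MT^*u,w)=(\cL_\e u-Wu,Tw)+(W_MT^*u,w).
\]
Hence $T^*u$ is in the domain of $\LL_{\e,M}$, and
\[
\LL_{\e,M}T^*u-T^*\cL_\e u=(\Pi_MW_M-T^*W_MT)T^*u+T^*(W_MQu-Wu).
\]
Lemmas~\ref{l.WM} and~\ref{l.local} give~\eqref{e.quasi}. They also show that $\|T^*u\|\geq(1-Ce^{-cM})\|u\|$. Using the image under $T^*$ of the first $k$ eigenfunctions as a trial space, we get $\nu_k(\LL_{\e,M})\leq\la_{\e,k}+Ce^{-cM}$.

\smallskip

\emph{Step 2.} Choose $\varphi_1,\varphi_2$ with $\varphi_1^2+\varphi_2^2=1$ and $|\nabla\varphi_i|\leq C/M$, such that $\varphi_1$ is supported in $B_M$ and $\varphi_2$ vanishes in $B_{M/2}$. Let $v\in\cV_M$ and $u:=Tv$. Lemma~\ref{l.WM} and the IMS localization formula give
\[
q_\e(v,v)\geq\int_{\R^d}\Bigl(\ba(\tfrac\cdot\e)\nabla(\varphi_1u)\cdot\nabla(\varphi_1\overline u)+W|\varphi_1u|^2\Bigr)+\delta M^2\|\varphi_2u\|^2-CM^{-2}\|u\|^2.
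\]
If $\varphi_1Tv$ is orthogonal to the first $k-1$ eigenfunctions of $\cL_\e$, the right side is at least $(\la_{\e,k}-CM^{-2})\|v\|^2$. This imposes $k-1$ linear conditions on $v$, so~\eqref{e.count} follows.

\smallskip

\emph{Step 3.} Apply the above to the constant field $\ah$, with $\e=1/M$. Then $\LL_{\e,M}$ is a direct sum over the Fourier modes in $y$. The zero mode is $\Lb_M$, and the other modes are bounded below by $(2\pi-1)^2M^2$. This gives the statements for $\e=0$. The bounds on $\Lb_M$ follow from~\eqref{e.count} with $k=1$ and from~\eqref{e.WM1}, once $M_*$ is large.
\end{proof}

\subsection{Removing the singularity at the origin}
A change of unknown makes $q_z$ a polynomial in $z$. We decompose $f\in\cV_M$ as $f=U+h$ with $U:=\langle f\rangle$, and set
\[
S_zf:=U+z(\chi\cdot\nabla U+h).
\]
For $z\neq0$ this is an automorphism of $\cV_M$. For $f'=U'+h'\in\cV_M$ and $\zeta\in\CC$, let
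\[
b_{z,\zeta}(f,f'):=q_z(S_zf,S_{\bar z}f')-\zeta(S_zf,S_{\bar z}f').
\]

\begin{lemma}\label{l.form}
Let $M\geq M_*$, $0<\ell\leq M^2$ and $|\zeta|\leq2\ell$. Set $[U]:=\|(\Lb_M+\ell)U\|$ and $[h]:=\|\nabla_yh\|$. Then $b_{z,\zeta}=b^{(0)}+zb^{(1)}+z^2b^{(2)}$, where the forms $b^{(i)}$ do not depend on $z$ and
\begin{align*}
b^{(0)}(f,f')&=\bigl((\Lb_M-\zeta)U,U'\bigr)+(\ba\nabla_yh,\nabla_yh'),\\
|b^{(1)}(f,f')|&\leq C\bigl([U][h']+[h][U']+M[h][h']\bigr),\\
|b^{(2)}(f,f')|&\leq C\bigl([U]+M[h]\bigr)\bigl([U']+M[h']\bigr).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1.} The function $-\nabla\cdot\ah\nabla U$ is in the range of $\Pi_M$. Integration by parts therefore gives
\[
\operatorname{Re}(\Lb_MU,-\nabla\cdot\ah\nabla U)=\|\nabla\cdot\ah\nabla U\|^2+\int W_M\,\ah\nabla U\cdot\nabla\overline U-\frac12\int(\ah:\nabla^2W_M)|U|^2.
\]
By~\eqref{e.WM1} and $\Lb_M\geq c$, the last term is at most $C\|\Lb_MU\|^2$ in absolute value. Also $\ell\|\nabla U\|^2\leq\ell(\Lb_MU,U)\leq[U]^2$. We deduce that
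\begin{equation}\label{e.H2}
\|\nabla^2U\|+\|(W_M+\ell)^{1/2}\nabla U\|\leq C[U].
\end{equation}

\emph{Step 2.} Put $g:=\chi\cdot\nabla U+h$ and $F:=\sum_i(e_i+\nabla\chi_i)\partial_iU$, and define $g'$ and $F'$ likewise. Then $\langle g\rangle=0$ and $\mathcal{D}_zS_zf=F+\nabla_yh+z\nabla_xg$. We expand $b_{z,\zeta}$ in powers of $z$. The corrector equation gives the stated formula for $b^{(0)}$, and
\begin{align*}
b^{(1)}(f,f')&=\bigl(\ba(F+\nabla_yh),\nabla_xg'\bigr)+\bigl(\ba\nabla_xg,F'+\nabla_yh'\bigr),\\
b^{(2)}(f,f')&=(\ba\nabla_xg,\nabla_xg')+\bigl((W_M-\zeta)g,g'\bigr).
\end{align*}
The bound on $b^{(2)}$ follows from~\eqref{e.H2}, the bound $W_M+\ell\leq CM^2$ and the Poincar\'e inequality $\|h\|\leq C[h]$.

Since $\ba$ is symmetric, the terms of $b^{(1)}$ which contain neither $h$ nor $h'$ add up to
\[
\sum_{i,k,l}\bigl\langle\chi_i\,e_k\cdot\ba(e_l+\nabla\chi_l)\bigr\rangle\int_{\R^d}\bigl(\partial_lU\,\partial_i\partial_k\overline{U'}+\partial_i\partial_kU\,\partial_l\overline{U'}\bigr).
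\]
Each integral vanishes after three integrations by parts. (This is the cancellation of the third-order homogenized tensor; compare~\cite[Lemma~2.1]{AV}.) One integration by parts in $x$ gives $|(\ba F,\nabla_xh')|\leq C\|\nabla^2U\|\|h'\|\leq C[U][h']$. We also have $|(\ba\nabla_yh,\nabla_xg')|\leq C[h]([U']+M[h'])$. The two remaining terms are obtained from these by exchanging $f$ and $f'$.
\end{proof}

\section{Expansions for Eigenspaces and Simple Eigenvalues}

\subsection{The second-order estimate}

\begin{proof}[Proof of Theorem~\ref{t.second}]
Let $M:=c_1/\e$, where $c_1(\data)\in(0,1]$ is small. By~\eqref{e.Weyl}, the estimate is trivial unless $\e^2\la_{0,k}$ is small. We may thus assume that $M\geq M_*$, that $\la_{0,k},\la_{\e,k}\leq\delta M^2$, and that $\ell:=\nu_k(\Lb_M)$ satisfies $\ell\leq2\la_{0,k}\leq M^2$. By~\eqref{e.count}, it suffices to show that $|\nu_k(\LL_{\e,M})-\ell|\leq C\e^2\ell^2$.

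Let $\zeta$ be real, with $|\zeta|\leq2\ell$. If $c_1$ is small, Lemma~\ref{l.form} and Young's inequality give
\[
\bigl|b_{\e,\zeta}(f,f)-b^{(0)}(f,f)\bigr|\leq C_1\e^2[U]^2+[h]^2,
\]
with $C_1$ independent of $c_1$. We decrease $c_1$ so that $5C_1c_1^2\leq1$ and so that $t\mapsto t-C_1\e^2(t+\ell)^2$ is increasing on $[0,\|\Lb_M\|]$. Set $\zeta_\pm:=\ell\pm5C_1\e^2\ell^2$.

Take $h=0$ and $U$ in the spectral subspace of $\Lb_M$ for $[0,\ell+\eta]$. This subspace has dimension at least $k$ for every $\eta>0$. If $\eta$ is small, then $b_{\e,\zeta_+}(f,f)\leq0$ on it. Hence $\nu_k(\LL_{\e,M})\leq\zeta_+$.

Next let $h$ be arbitrary, and take $U$ in the spectral subspace for $[\ell,\infty)$, which has codimension at most $k-1$. Then
\[
b_{\e,\zeta_-}(f,f)\geq\bigl((\Lb_M-\zeta_--C_1\e^2(\Lb_M+\ell)^2)U,U\bigr)\geq0.
\]
Hence $\nu_k(\LL_{\e,M})\geq\zeta_-$.
\end{proof}

\subsection{The formal expansion}
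Insert $\Psi=\sum_p\e^pV_p(x,\frac x\e)$ and $\mathbb{A}=\sum_p\e^pA_p$ into the equation $(\cL_\e-\la)\Psi=\Psi\mathbb{A}$. Set $V_p:=0$ for $p<0$ and $\mathbf{f}_p:=\ba(\nabla_xV_p+\nabla_yV_{p+1})$. Matching powers of $\e$ leads to
\begin{equation}\label{e.hier}
-\nabla_y\cdot\mathbf{f}_{p+1}-\nabla_x\cdot\mathbf{f}_p+(W-\la)V_p=\sum_{l=0}^pV_{p-l}A_l,\qquad p\geq-2,
\end{equation}
which we understand in the sense of distributions. We add the normalization
\begin{equation}\label{e.norm}
V_0=\Phi,\quad A_0=0,\qquad\sum_{l=0}^pV_l^*V_{p-l}=0\ \text{ and }\ \Phi^*V_p\text{ is symmetric, for }p\geq1.
\end{equation}
Existence of a solution will come out of the construction below. Uniqueness is elementary.

\begin{lemma}\label{l.unique}
The system~\eqref{e.hier}--\eqref{e.norm} has at most one real solution with all $V_p\in(\cV^\infty)^N$. It satisfies $V_1-\langle V_1\rangle=\chi\cdot\nabla\Phi$.
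\end{lemma}

\begin{proof}
The formula for $V_1$ is~\eqref{e.hier} with $p=-1$. Suppose that two solutions agree at all indices below some $p\geq1$, and denote their differences by a tilde. The equation of index $p-2$ shows that $\widetilde V_p=U(x)$ does not depend on $y$. The equation of index $p-1$ gives $\langle\widetilde{\mathbf{f}}_p\rangle=\ah\nabla U$. The mean of the equation of index $p$ is then $(\cL_0-\la)U=\Phi\widetilde A_p$. Hence $\widetilde A_p=0$ and $U=\Phi B$ for some matrix $B$. By~\eqref{e.norm}, $B$ is both symmetric and antisymmetric, so $U=0$.
\end{proof}

\subsection{Holomorphic construction with estimates}
Set $M_0:=K\kappa$, where $K(\data)$ is large, and let $M\geq M_0$. The constants in this subsection do not depend on $K$ once it is large enough. By~\eqref{e.kappa}, we may assume that
\[
M\geq M_*,\qquad\la+\gamma\leq\la_{0,j+N}\leq\delta M^2,\qquad\gamma^{-1}\leq M^2.
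\]
In particular, fixed powers of $\la$, $\gamma^{\pm1}$ and $M$ can be absorbed into $O(e^{-cM})$.

For $\e\leq1/M$, we have $\e^2\la^2+M^{-2}\leq CK^{-2}\gamma$. By Theorem~\ref{t.second} and Proposition~\ref{p.compare}, each of $\cL_\e$ and $\Lb_M$ has exactly $N$ eigenvalues within $\gamma/4$ of $\la$, those of index $j,\dots,j+N-1$. The rest of the spectrum of each is at distance at least $3\gamma/4$ from $\la$. Let $\Gamma$ be the circle $|\zeta-\la|=\gamma/2$.

\begin{lemma}\label{l.resolvent}
There exist $r_0(\data)\in(0,1]$ and operators $R(z,\zeta):\cH_M\to\cV_M$, defined for $|z|<r_0/M$ and $\zeta\in\Gamma$, with the following properties. They are holomorphic in $z$, continuous in $\zeta$, and of norm at most $C/\gamma$. Moreover,
\[
R(\e,\zeta)=(\LL_{\e,M}-\zeta)^{-1}\quad\text{for }0<\e<r_0/M,\qquad R(0,\zeta)=(\Lb_M-\zeta)^{-1}\langle\,\cdot\,\rangle.
\]
\end{lemma}

\begin{proof}
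We use Lemma~\ref{l.form} with $\ell:=\la+\gamma$. Equip $\cV_M$ with the equivalent Hilbert norm
\[
\|f\|_*^2:=\bigl\||\Lb_M-\zeta|^{1/2}U\bigr\|^2+(\ba\nabla_yh,\nabla_yh).
\]
With respect to this norm, $b^{(0)}$ is represented by a unitary operator.

We claim that $(t+\ell)^2\leq CM^2|t-\zeta|$ for every $t$ in the spectrum of $\Lb_M$. If $t\leq2\ell$, this follows from $|t-\zeta|\geq\gamma/4$ and $\ell^2\leq C\la^2=C\kappa^2\gamma$. If $t>2\ell$, it follows from $|t-\zeta|\geq t/2$ and $t\leq CM^2$. The claim gives $[U]+M[h]\leq CM\|f\|_*$. Therefore, if $|z|M<r_0$ and $r_0$ is small,
\[
\bigl|(b_{z,\zeta}-b^{(0)})(f,f')\bigr|\leq C|z|M\|f\|_*\|f'\|_*\leq\tfrac12\|f\|_*\|f'\|_*.
\]
We also have $\|S_zf\|_{\cV}\leq C(\|U\|+M^{-1}[h])\leq C\gamma^{-1/2}\|f\|_*$.

Given $w\in\cH_M$, a Neumann series now yields a unique $f\in\cV_M$ such that
\[
b_{z,\zeta}(f,f')=(w,S_{\bar z}f')\quad\text{for all }f'\in\cV_M,
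\]
and $\|f\|_*\leq C\gamma^{-1/2}\|w\|$. We set $R(z,\zeta)w:=S_zf$, which gives the norm bound. The regularity holds because both sides of the last display are polynomials in $(z,\zeta)$. For $z=\e>0$, the map $S_\e$ is bijective, and the display says that $(\LL_{\e,M}-\zeta)S_\e f=w$. For $z=0$, it says that $h=0$ and $(\Lb_M-\zeta)U=\langle w\rangle$.
\end{proof}

We use the usual Riesz projections~\cite{Kato}. Let $\Phi_M:=\Pi_M\Phi$ and
\[
\sP^M(z):=\frac{-1}{2\pi i}\oint_\Gamma R(z,\zeta)\,d\zeta,\qquad
\sK^M(z):=\frac{-1}{2\pi i}\oint_\Gamma(\zeta-\la)R(z,\zeta)\,d\zeta.
\]
These operators are holomorphic in $z$. As maps from $\cH_M$ to $\cV_M$ they are bounded by $C$ and $C\gamma$, respectively. For $0\leq\e<r_0/M$, the operator $\sP^M(\e)$ is an orthogonal projection. Its rank is $N$ at $\e=0$, and hence for all such $\e$ by continuity.

By Lemma~\ref{l.local} and Proposition~\ref{p.compare} with $\e=0$,
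\begin{equation}\label{e.zero}
\Phi_M=\Phi+O(e^{-cM}),\quad\sP^M(0)\Phi_M=\Phi+O(e^{-cM}),\quad\sK^M(0)\Phi_M=O(e^{-cM}).
\end{equation}
Let $G^M(z):=\Phi_M^*\sP^M(z)\Phi_M$. The Schwarz lemma gives $|G^M(z)-G^M(0)|\leq C|z|M$. After decreasing $r_0$ and increasing $K$, we thus have $|G^M(z)-I|\leq1/4$ for $|z|<r_0/M$. Using the binomial series, we define the holomorphic functions
\[
V^M:=\sP^M\Phi_M(G^M)^{-1/2},\qquad A^M:=(G^M)^{-1/2}\Phi_M^*\sK^M\Phi_M(G^M)^{-1/2}.
\]
They satisfy
\begin{equation}\label{e.bounded}
\|V^M(z)\|_{\cV}\leq C,\qquad|A^M(z)|\leq C\gamma.
\end{equation}
For $\e>0$, the tuple $V^M(\e)$ is a real orthonormal basis of the range of $\sP^M(\e)$. The matrices $A^M(\e)$ and $\Phi^*V^M(\e)=G^M(\e)^{1/2}$ are real and symmetric, and
\begin{equation}\label{e.eigM}
(\LL_{\e,M}-\la)V^M(\e)=V^M(\e)A^M(\e).
\end{equation}

We make the same definitions without truncation. Let $\sP_\e$ be the orthogonal projection onto $\mathcal{E}_\e$, and set
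\[
\sK_\e:=(\cL_\e-\la)\sP_\e,\qquad G_\e:=\Phi^*\sP_\e\Phi,\qquad\Psi_\e:=\sP_\e\Phi\,G_\e^{-1/2}.
\]
Then $\mathbb{A}_\e=G_\e^{-1/2}\Phi^*\sK_\e\Phi\,G_\e^{-1/2}$.

\begin{proposition}\label{p.close}
For $M\geq M_0$ and $0<\e<r_0/M$, the matrix $G_\e$ is invertible and
\[
\gamma^{-1}|\mathbb{A}_\e-A^M(\e)|+\|\Psi_\e-T_\e V^M(\e)\|_{H^1}\leq Ce^{-cM}.
\]
\end{proposition}

\begin{proof}
We abbreviate $\LL:=\LL_{\e,M}$, $\sP:=\sP^M(\e)$ and $\sK:=\sK^M(\e)$.

\smallskip

\emph{Step 1.} Let $Z:=T^*\sP_\e$. By Lemma~\ref{l.local}, $Z^*Z=\sP_\e+O(e^{-cM})$. By~\eqref{e.quasi} and Lemma~\ref{l.resolvent}, for $\zeta\in\Gamma$,
\[
(\LL-\zeta)^{-1}Z=Z(\cL_\e-\zeta)^{-1}+O(e^{-cM}).
\]
Integrating over $\Gamma$ gives $\sP Z=Z+O(e^{-cM})$ and $\sK Z=Z\sK_\e+O(e^{-cM})$. Thus $\sP Z$ maps $\mathcal{E}_\e$ into the range of $\sP$, with all singular values equal to $1+O(e^{-cM})$. Both spaces have dimension $N$, so $(\sP Z)(\sP Z)^*=\sP+O(e^{-cM})$. Since $\sK=\sK\sP$, we conclude that
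\begin{equation}\label{e.proj}
\sP=T^*\sP_\e T+O(e^{-cM}),\qquad\sK=T^*\sK_\e T+O(e^{-cM}).
\end{equation}

\emph{Step 2.} Let $Y:=\sP-T^*\sP_\e T$. By~\eqref{e.quasi}, $\|\LL Y\|\leq CM^2$. Hence, for $v\in\cH_M$,
\[
\|\nabla TYv\|^2\leq q_\e(Yv,Yv)\leq\|\LL Yv\|\,\|Yv\|\leq Ce^{-cM}\|v\|^2.
\]
Since $T\Phi_M=\Phi_M$, we have $T\sP\Phi_M=Q\sP_\e\Phi_M+TY\Phi_M$. We combine this with Lemma~\ref{l.local}, \eqref{e.zero} and the bound $\|\sP_\e\|_{L^2\to H^1}\leq CM$ to get
\[
\|T\sP\Phi_M-\sP_\e\Phi\|_{H^1}\leq Ce^{-cM}.
\]
By~\eqref{e.proj}, we also have $G^M(\e)=G_\e+O(e^{-cM})$ and $\Phi_M^*\sK\Phi_M=\Phi^*\sK_\e\Phi+O(e^{-cM})$. In particular $|G_\e-I|\leq1/2$ if $K$ is large. The map $G\mapsto G^{-1/2}$ is Lipschitz on $\{|G-I|\leq1/2\}$ with an absolute constant, and the proposition follows.
\end{proof}

\subsection{Higher-order expansions}
The constant $K$ is now fixed.

\begin{proof}[Proof of Theorem~\ref{t.cluster}]
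\emph{Step 1: The estimate.} Let $M_n:=2^nM_0$. For $n\geq1$ and $0<\e<r_0/M_n$, we apply Proposition~\ref{p.close} at the levels $M_n$ and $M_{n-1}$ and subtract. By~\eqref{e.T},
\[
\gamma^{-1}|A^{M_n}(\e)-A^{M_{n-1}}(\e)|+\|V^{M_n}(\e)-V^{M_{n-1}}(\e)\|_{\cV}\leq Ce^{-cM_n}.
\]
Let $\cV^s$ be the space with norm $\|(1-M_0^{-2}\Delta_x)^{s/2}v\|_{\cV}$. On $\cV_{M_n}$ this norm is at most $2^{s(n+1)}\|v\|_{\cV}$. In view of~\eqref{e.bounded}, Lemma~\ref{l.dyadic} applies to $A^{M_n}$ with $B=C\gamma$. It also applies to $V^{M_n}$, as a map from $\CC^N$ to $\cV^s$, with $B=C2^s$, for every $s\geq0$.

We let $A_p$ and $V_p\in(\cV^\infty)^N$ be the resulting coefficients. They are real, $A_p$ is symmetric, and
\begin{equation}\label{e.coeff}
\gamma^{-1}|A_p|+\|V_p\|_{\cV^{d+1}}\leq C\bigl(C(\kappa+p)\bigr)^p.
\end{equation}
Suppose that $\e\leq r_0/(4M_0)$. Then $\|T_\e v\|_\e\leq C\|v\|_{\cV^{d+1}}$ by~\eqref{e.trace}, and $M_{n(\e)}>r_0/(8\e)$. Lemma~\ref{l.dyadic} and Proposition~\ref{p.close}, with $M=M_{n(\e)}$, give
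\[
\frac1\gamma\Bigl|\mathbb{A}_\e-\sum_{p=0}^P\e^pA_p\Bigr|+\Bigl\|\Psi_\e-\sum_{p=0}^P\e^pT_\e V_p\Bigr\|_\e\leq\bigl(C\e(\kappa+P)\bigr)^{P+1}+Ce^{-c/\e}.
\]
The last term is absorbed by the first, because $\kappa\geq c$ and
\begin{equation}\label{e.flat}
e^{-c/\e}\leq\bigl(\e(P+1)/c\bigr)^{P+1}\quad\text{for every }P\in\N_0.
\end{equation}
By~\eqref{e.zero}, $V_0=\Phi$. Theorem~\ref{t.second} gives $|\mathbb{A}_\e|\leq C\e^2\la^2$, so $A_0=A_1=0$. This proves~\eqref{e.cluster}.

\smallskip

\emph{Step 2: The hierarchy.} Test~\eqref{e.eigM} with $w=\varphi(x)g(y)$, where $\widehat\varphi\in C_c^\infty(\R^d)$ and $g\in C^\infty(\TT^d)$. This is allowed for $M=M_n$ with $n$ large. Expand in powers of $\e$ and let $n\to\infty$. By Lemma~\ref{l.WM}, $W_{M_n}w\to Ww$ in $\cH$. Since such $\varphi$ are dense in the Schwartz class, we obtain~\eqref{e.hier}. In the same way, \eqref{e.norm} follows from $V^M(\e)^*V^M(\e)=I$ and the symmetry of $\Phi^*V^M(\e)$. Uniqueness is Lemma~\ref{l.unique}.
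\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.simple}]
The estimate~\eqref{e.simple} is the case $N=1$ of~\eqref{e.cluster}. Choose $c$ so small that $C\e(\kappa+P)\leq e^{-2}$ whenever $\e\kappa\leq c$ and $P=\lfloor c/\e\rfloor$. The right side of~\eqref{e.simple} is then at most $e^{-2c/\e}$. Since $\e^{-1}\gamma^{-1}\leq C\e^{-3}\leq Ce^{c/\e}$ by~\eqref{e.kappa}, we obtain~\eqref{e.simple.exp}. For the normalization $\int\psi_\e\phi=1$, replace the exponent $-1/2$ by $-1$ in the definitions of $V^M$ and $\Psi_\e$. The bounds~\eqref{e.bounded}, Proposition~\ref{p.close} and Step~1 above are unaffected.
\end{proof}

\section{Expansions for the Branches of a Multiple Eigenvalue}

In this section constants may depend on $(\ba,W,\la)$.

\subsection{Diagonalization of Gevrey series}
We call a formal series $f=\sum_pf_pt^p$, with coefficients in a Banach space, \emph{Gevrey} if $\|f_p\|\leq B^{p+1}p!$ for some $B$. Equivalently,
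\[
\|f\|_{(\rho)}:=\sum_p\frac{\|f_p\|\rho^p}{p!}<\infty\quad\text{for some }\rho>0.
\]
This norm is submultiplicative, and it tends to $\|f_0\|$ as $\rho\to0$. Gevrey series are therefore closed under products, and those without constant term may be substituted into convergent power series. They are also closed under division by $t$ when $f_0=0$.

The following is Rellich's theorem for this class. We do not claim it as new, and include the classical argument for completeness. See~\cite{PR} for general Henselian rings of power series and~\cite{Nikolaev} for related results in Gevrey asymptotics.

\begin{lemma}\label{l.Rellich}
If $A$ is a Gevrey series of real symmetric $N\times N$ matrices, then there is a Gevrey series $\Omega$ of real matrices such that $\Omega^{\mathsf T}\Omega=I$ and $\Omega^{\mathsf T}A\Omega$ is diagonal.
\end{lemma}

\begin{proof}
We argue by induction on $N$. If every coefficient of $A$ is a multiple of $I$, take $\Omega=I$. Otherwise $A=s(t)I+t^mB$, where $s$ is a polynomial, $B$ is Gevrey and $B_0$ is not a multiple of $I$.

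Let $E$ be the orthogonal projection onto one eigenspace of $B_0$. For symmetric $X$ near $B_0$, let $E(X)$ be the corresponding Riesz projection, and set
\[
Z(X):=E(X)E+(I-E(X))(I-E),\qquad\Theta(X):=Z(X)\bigl(Z(X)^{\mathsf T}Z(X)\bigr)^{-1/2}.
\]
The map $\Theta$ is real analytic, $\Theta(X)$ is orthogonal, and $\Theta(X)E=E(X)\Theta(X)$. Hence $\Theta(X)^{\mathsf T}X\Theta(X)$ commutes with $E$. These identities persist when the series $B$ is substituted for $X$. Thus $\Theta(B)^{\mathsf T}A\,\Theta(B)$ is a Gevrey series which commutes with $E$. In a suitable constant orthonormal basis it consists of two smaller symmetric blocks, to which the induction hypothesis applies.
\end{proof}

\subsection{Higher-order expansions for the branches}

\begin{proof}[Proof of Theorem~\ref{t.branch}]
By~\eqref{e.coeff}, the series $A:=\sum A_pt^p$ and $V:=\sum V_pt^p$ are Gevrey, the latter in $(\cV^{d+1})^N$. Let $\Omega$ be given by Lemma~\ref{l.Rellich}, and write
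\[
D:=\Omega^{\mathsf T}A\Omega=\operatorname{diag}(d_0,\dots,d_{N-1}),\qquad d_r=\sum_{p\geq2}\mu_{p,r}t^p.
\]
We order the columns of $\Omega$ so that the sequences $\{\mu_{p,r}\}_p$ are lexicographically nondecreasing in $r$. Let $\sum_pv_{p,r}t^p$ be the $r$th column of $V\Omega$.

\smallskip

\emph{Step 1: Truncation.} Let $B$ be a common Gevrey constant for $A$, $V$, $\Omega$, $D$ and $V\Omega$. For a small $\eta\in(0,1/(2B)]$, set $m:=\lfloor\eta/\e\rfloor$ and $f^\e:=\sum_{p\leq m}\e^pf_p$. The numbers $a_p:=B^{p+1}p!\,\e^p$ satisfy $a_p/a_{p-1}\leq1/2$ for $p\leq m$, and $a_p/a_{p-1}\geq B\eta$ for $p>m$. Summing $a_p$ over the indices between $P$ and $m$ shows that, for each of these series,
\begin{equation}\label{e.retrunc}
\Bigl\|f^\e-\sum_{p\leq P}\e^pf_p\Bigr\|\leq\bigl(C\e(P+1)\bigr)^{P+1}\quad\text{for every }P\in\N_0.
\end{equation}
Since $a_p\leq B2^{-p}$ for $p\leq m$, we also have, for two such series,
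\begin{equation}\label{e.product}
\|f^\e g^\e-(fg)^\e\|\leq B^2\sum_{k>m}(k+1)2^{-k}\leq Ce^{-c/\e}.
\end{equation}
If $\eta$ and $\e$ are small, then~\eqref{e.cluster} with $P=m$ gives
\begin{equation}\label{e.opt}
|\mathbb{A}_\e-A^\e|+\|\Psi_\e-T_\e V^\e\|_\e\leq Ce^{-c/\e}.
\end{equation}

\emph{Step 2: Eigenvalues.} By~\eqref{e.product}, $(\Omega^\e)^{\mathsf T}\Omega^\e=I+O(e^{-c/\e})$. So $\Omega^\e$ is within $Ce^{-c/\e}$ of an orthogonal matrix $\widetilde\Omega_\e$. Since $A\Omega=\Omega D$, the estimates~\eqref{e.product} and~\eqref{e.opt} give
\begin{equation}\label{e.almost}
\mathbb{A}_\e\widetilde\Omega_\e=\widetilde\Omega_\e D^\e+O(e^{-c/\e}).
\end{equation}
If $d_r=d_s$, then $d_r^\e=d_s^\e$. By~\eqref{e.retrunc}, there is an integer $p_0$ such that, for small $\e$, we have $d_s^\e-d_r^\e\geq\e^{p_0}$ whenever $r<s$ and $d_r\neq d_s$. The entries of $D^\e$ are thus in nondecreasing order, and Weyl's inequality gives
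\begin{equation}\label{e.eigbranch}
\la_{\e,j+r}-\la=d_r^\e+O(e^{-c/\e}).
\end{equation}

\emph{Step 3: Eigenfunctions.} Group the indices $r$ into classes on which $d_r$ is constant. To each class associate the span of the eigenvectors of $\mathbb{A}_\e$ with those indices. By Step~2, eigenvalues from different classes are at least $\e^{p_0}/2$ apart. By~\eqref{e.almost}, the $r$th column of $\widetilde\Omega_\e$ is therefore within $C\e^{-p_0}e^{-c/\e}$ of the subspace of its class. Project each column onto that subspace and orthonormalize within each class. This produces an orthogonal matrix $\Omega'_\e=\Omega^\e+O(e^{-c/\e})$.

Let $\psi_{\e,r}$ be the $r$th column of $\Psi_\e\Omega'_\e$. By~\eqref{e.product} and~\eqref{e.opt},
\[
\|\Psi_\e\Omega'_\e-T_\e(V\Omega)^\e\|_\e\leq Ce^{-c/\e}.
\]
Combining this and~\eqref{e.eigbranch} with~\eqref{e.retrunc} and~\eqref{e.flat}, we obtain~\eqref{e.branch}. By construction, $\psi_{\e,r}$ is a combination of eigenfunctions from the class of $r$. Their eigenvalues differ by $O(e^{-c/\e})$, which gives the last two assertions.
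\end{proof}

\section{Optimality of the Estimates}

\subsection{The exponential rate}
The coefficients $\mu_p$ do not detect the position of the periodic lattice relative to $W$. We construct a potential for which the eigenvalue does, by adding small bumps which resonate with the lattice.

\begin{proof}[Proof of Theorem~\ref{t.sharp}(i)]
Since $\chi\not\equiv0$, there exist $n\in\Z^d\setminus\{0\}$ and $\vartheta\in\R$ such that
\[
\mathbf{e}:=\bigl\langle\chi(y)\cos(2\pi n\cdot y+\vartheta)\bigr\rangle\neq0.
\]
Let $\tau:=n/(2|n|^2)$. Replacing $\ba$ by $\ba(\cdot+\tau)$ changes $\mathbf{e}$ into $-\mathbf{e}$ and does not change $\cL_0$. It replaces the solution of~\eqref{e.hier}--\eqref{e.norm} by its translate in $y$, so it does not change the $\mu_p$, whatever the potential. Write $\Delta_\e(W):=\la_{\e,1}-\la^\tau_{\e,1}$. For $x_0\in B_1$ and $\e\leq1$, set
\[
Z_\e(x):=|x|^2e^{-|x-x_0|^2/\e}\cos(2\pi n\cdot x/\e+\vartheta).
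\]
Note that $|Z_\e(x)|\leq\min\{|x|^2,C\}$.

\smallskip

\emph{Step 1: One bump.} We claim that, for every $W$ satisfying~\eqref{e.W} and every $\beta>0$, there is $x_0\in B_1$ such that, for all small $\e$,
\begin{equation}\label{e.kick}
\bigl|\Delta_\e(W+e^{-\beta/\e}Z_\e)-\Delta_\e(W)\bigr|\geq4e^{-2\beta/\e}.
\end{equation}
The lowest eigenvalue of $\cL_0$ is simple, and its eigenfunction $\phi$ is real analytic. Since $\phi^2$ is integrable, $\mathbf{e}\cdot\nabla(\phi^2)$ is not identically zero. We can therefore choose $x_0\in B_1$ with $m_0:=|x_0|^2\,\mathbf{e}\cdot\nabla(\phi^2)(x_0)\neq0$.

By~\eqref{e.simple} with $P=d$, we have, up to an error $O(\e^{d+1})$ in $L^1(\R^d)$,
\[
\psi_\e^2-\phi^2=2\e\,T_\e(\phi v_1)+\sum_{p=2}^{2d}\e^pT_\e F_p,
\]
where each $F_p$ is a sum of products of two elements of $\cV^\infty$. By the Sobolev inequality, any such product $F$ satisfies $\sup_x(|F|+|\nabla_xF|)(x,\cdot)\in L^1(\TT^d)$. For every $F$ with this property, the substitution $x=x_0+\sqrt\e\,x'$ and periodic averaging give
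\[
(\pi\e)^{-d/2}\int_{\R^d}|x|^2e^{-|x-x_0|^2/\e}F\bigl(x,\tfrac x\e\bigr)\,dx\longrightarrow|x_0|^2\langle F(x_0,\cdot)\rangle.
\]
We apply this to $\phi v_1$ and to the $F_p$, each multiplied by $\cos(2\pi n\cdot y+\vartheta)$. Since $v_1-\langle v_1\rangle=\chi\cdot\nabla\phi$, we find
\[
\int_{\R^d}Z_\e(\psi_\e^2-\phi^2)=\e(\pi\e)^{d/2}\bigl(m_0+o(1)\bigr).
\]
For the translated field the same holds with $-m_0$.

By Theorem~\ref{t.second}, the gap above the lowest eigenvalue stays bounded below as $\e\to0$, for both fields. First-order perturbation theory for the bounded potential $sZ_\e$ thus gives
\[
\Delta_\e(W+sZ_\e)-\Delta_\e(W)=s\,\e(\pi\e)^{d/2}\bigl(2m_0+o(1)\bigr)+O(s^2),
\]
where $O(s^2)$ is uniform in small $\e$. The choice $s=e^{-\beta/\e}$ proves~\eqref{e.kick}.

\smallskip

\emph{Step 2: The choice of $\beta$.} The function $Z_\e$ is entire. Let $x\in\R^d$ and $w\in\CC^d$, with $|w|\leq\frac18(1+|x|^2)^{1/2}$. The real part of $(x+w-x_0)\cdot(x+w-x_0)$ is at least $\frac12|x|^2-C$, and the cosine is bounded by $e^{2\pi|n||w|/\e}$. Hence there is $\beta\geq1$, depending only on $n$ and $d$, such that
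\begin{equation}\label{e.cone}
e^{-\beta/\e}|Z_\e(x+w)|\leq C(1+|x|^2)e^{-1/\e}.
\end{equation}

\emph{Step 3: Infinitely many bumps.} Let $W^{(0)}:=\frac12|x|^2$. Given $W^{(k-1)}$, Step~1 provides a point $x_0$ and, for any small enough $\e_k$, a number $s_k\in\{0,e^{-\beta/\e_k}\}$ such that
\[
W^{(k)}:=W^{(k-1)}+s_kZ_{\e_k}\quad\text{satisfies}\quad|\Delta_{\e_k}(W^{(k)})|\geq2e^{-2\beta/\e_k}.
\]
We let $\e_k$ decrease so fast that
\[
\sum_ke^{-1/\e_k}\leq\frac14\qquad\text{and}\qquad2\sum_{l>k}s_l\|Z_{\e_l}\|_{L^\infty}\leq e^{-2\beta/\e_k}\quad\text{for every }k.
\]
Then each $W^{(k)}$, as well as the limit $W$, lies between $\frac14|x|^2$ and $\frac34|x|^2$. By~\eqref{e.cone} and Cauchy's estimate, they all satisfy~\eqref{e.WAV}. Finally, the min-max principle gives $|\Delta_{\e_k}(W)-\Delta_{\e_k}(W^{(k)})|\leq2\|W-W^{(k)}\|_{L^\infty}\leq e^{-2\beta/\e_k}$, which completes the proof.
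\end{proof}

\subsection{The dependence on the eigenvalue}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(ii)]
First let $d=1$, and let $\ba$ be nonconstant. The eigenvalues of $\cL_0$ are simple, and $1+\chi'=\ah/\ba$. We compute $\mu_2$ from~\eqref{e.hier}, writing $U_2:=\langle v_2\rangle$.

The equations of index $-1$ and $0$ show that $\mathbf{f}_0$ and $\mathbf{f}_1$ do not depend on $y$. Multiplying the equation of index $1$ by $\chi$ and averaging, we get $\langle\chi\,\partial_y\mathbf{f}_2\rangle=\langle\chi^2\rangle(x^2-\la)\phi'$. By the definition of $\mathbf{f}_2$,
\[
\ah\,U_2'=\langle(1+\chi')\mathbf{f}_2\rangle=\langle\mathbf{f}_2\rangle-\langle\chi^2\rangle(x^2-\la)\phi'.
\]
We now average the equation of index $2$ and test it with $\phi$. The result is
\[
\mu_2=\langle\chi^2\rangle\int_\R(x^2-\la)|\phi'|^2,
\]
an expression which also appears in~\cite[Lemma~5.1]{AV}. Differentiating the equation for $\phi$ and testing with $\phi'$ shows that the integral equals $1-\ah\|\phi''\|^2$. By the virial identity, $\|\phi''\|\geq\|\phi'\|^2=\la/(2\ah)$. Hence
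\[
\mu_2\leq\langle\chi^2\rangle\Bigl(1-\frac{\la^2}{4\ah}\Bigr),
\]
which proves the claim for $d=1$.

For $d\geq2$, take $\ba=\operatorname{diag}(\alpha(y_1),\overline\alpha,\dots,\overline\alpha)$, where $\alpha$ is nonconstant with harmonic mean $\overline\alpha$. The variables separate, and the eigenvalues of $\cL_0$ are $\la=\overline\alpha^{1/2}(2m+d)$ with $m\in\N_0$. Consider the product of the $m$th excited state in $x_1$ with the ground states in the other variables. Its eigenvalue is $\la+\e^2\mu_2+O(\e^3)$, with $\mu_2\leq-c_*\la^2$ for large $m$. For small $\e$ it is an upper bound for $\la_{\e,j}$, and the claim follows.
\end{proof}

\end{document}
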